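\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Emission of Charged Particles from Non-Extremal Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in closed form the total rate at which a large Reissner-Nordstr\"om black hole emits charged particles of spin 0 or spin 1/2, summed over angular momenta and integrated over energies. The result applies when electric repulsion exceeds gravitational attraction at large distance, and comes with a uniform error bound. Earlier formulae, which assume a near-extremal black hole or a light particle, are recovered as limits. The derivation rests on an exact relation between the number of particles emitted and a flux measured between the two horizons. For fermions this relation also gives an upper bound on the emission in every mode, valid for black holes of any size.
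\end{abstract}

\section{Introduction}

Schwinger \cite{schwinger} showed in 1951 that an electric field decays into charged pairs, and Hawking \cite{hawking} later found that a horizon radiates thermally. A charged black hole does both. Its emission is given by an exact sum over modes \cite{gibbons,page}, each term of which requires the solution of a scattering problem. Johnson \cite{johnson} interpreted these terms as tunnelling through the horizon followed by tunnelling through the electric field, and found that the second barrier persists up to an energy above the superradiant threshold. His closed expressions are for radial motion, and the sum over modes was left unevaluated.

The sum has been carried out in two limits. For light particles one can integrate Schwinger's rate over the exterior \cite{hiscock,brown}, or use the WKB method as Khriplovich did \cite{khriplovich}. Khriplovich pointed out, however, that for a non-extremal black hole his approximation fails at the very energies that dominate, so that it does not fix the prefactor. Near extremality one can use the $AdS_2$ throat \cite{chen,chenspinor} or worldline instantons \cite{brown,linshiu}. The most complete result we know is that of Rakic \cite{rakic}. Using Heun connection formulae \cite{bonelli} matched to the WKB solution, he obtained the scalar spectrum of a near-extremal black hole and its total rate at zero temperature, without assuming the particle to be light. That derivation requires near-extremality.

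In this paper we evaluate the sum without taking either limit, for both bosons and fermions, and we bound the error. Away from these limits the emission is of a different kind. Almost all of it occurs above the superradiant threshold, near the top of the barrier, where the two turning points of the usual WKB method collide. We avoid this difficulty by reducing the problem to a path in the complex plane that meets no turning point.

The paper is organised as follows. Section 2 recalls the mode sum and collects some properties of the barrier. In Section 3 we state our formulae and derive the exact relation on which they rest. In Section 4 we evaluate this relation for a large black hole, perform the sum, and compare with earlier results. Section 5 describes what remains open. The error estimates are proved in two appendices.

By bosons and fermions we mean minimally coupled Klein-Gordon and Dirac fields of mass $m$ and charge $q$ on a fixed background. Our units are $c=\hbar=G=4\pi\epsilon_0=k_B=1$.

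\section{Preliminary Theory}

\subsection{The sum over modes}

For a black hole of mass $M$ and charge $0<Q<M$ we write
\begin{equation}
D=\sqrt{M^2-Q^2}\,,\qquad r_\pm=M\pm D\,,\qquad \Delta=r^2f=(r-r_+)(r-r_-)\,.
\end{equation}
The temperature is $T=D/2\pi r_+^2$ and the horizon potential is $\Phi=Q/r_+$. For a particle of energy $\omega>m$ we define
\begin{equation}
\lambda=qQ\,,\qquad k=\sqrt{\omega^2-m^2}\,,\qquad x=\frac{\omega-q\Phi}{T}\,.
\end{equation}
The number of particles of charge $q$ emitted per unit time is \cite{hawking,gibbons,page}
\begin{equation}
\label{modesum}
\Gamma=\frac{1}{2\pi}\int_m^\infty\dd\omega\sum_{\text{modes}}n\,,\qquad n=\frac{1-R}{e^x\mp1}\,,
\end{equation}
where $R$ is the reflection coefficient and the upper sign is for bosons. Inserting a factor of $\omega$ gives the energy loss $-\dd M/\dd t$ due to these particles. We take Eq.~\eqref{modesum} as our starting point.

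Bosonic modes are labelled by $L=\ell+1/2$. Fermionic modes are labelled by $\kappa=\pm1,\pm2,\dots$, and we put $L=|\kappa|$. Each label has multiplicity $2L$. We set $g=1$ for bosons and $g=2$ for fermions.

The radial equations involve the function $K(r)=\omega r^2-\lambda r$. Their exponents at the two horizons and at infinity are determined by
\begin{equation}
\theta_\pm=\frac{K(r_\pm)}{2D}\,,\qquad \eta=\frac{2M\omega^2-Mm^2-\lambda\omega}{k}\,.
\end{equation}
Note that $x=4\pi\theta_+$. We will also need the combination
\begin{equation}
\label{W0}
W_0(\omega)=2\pi(\theta_+-\theta_--\eta)=\frac{2\pi(\omega-k)}{k}\big(\lambda-M(\omega-k)\big)\,.
\end{equation}

\subsection{The top of the barrier}
\label{barrier}

Suppose now that $\lambda>mM$, so that the net force at large distance is repulsive, and let
\begin{equation}
\rho=Q\sqrt{q^2-m^2}\,.
\end{equation}
The turning points of radial motion are the zeros of
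\begin{equation}
p(r)=(\omega r-\lambda)^2-m^2\Delta=k^2r^2-2(\omega\lambda-m^2M)r+\rho^2\,.
\end{equation}
They merge at the energy $\omega_*$ and radius $r_*$ called $\omega_{\rm max}$ and $r_{\rm max}$ in \cite{johnson}. Setting the discriminant to zero gives
\begin{equation}
\label{star}
\omega_*=\frac{M\lambda-D\rho}{Q^2}\,,\qquad k_*=\frac{M\rho-D\lambda}{Q^2}=\frac{\lambda^2-m^2M^2}{M\rho+D\lambda}\,,\qquad r_*=\frac{\rho}{k_*}=M+\frac{D\omega_*}{k_*}\,.
\end{equation}
Twice the action under the barrier is $W_0$ for $\omega<q\Phi$ \cite{khriplovich}. The expression found in \cite{johnson} for $q\Phi<\omega<\omega_*$ is, in our notation, $W_0-x$.

We need three facts about $W_0$. First, $\lambda=M\omega_*+Dk_*$, so $W_0$ and $x$ both equal $2\pi r_+(\omega_*-k_*)$ at $\omega_*$. We call this common value
\begin{equation}
\label{S}
S=\frac{2\pi r_+^2}{Q}\Big(q-\sqrt{q^2-m^2}\Big)=\frac{2\pi m^2r_+^2}{\lambda+\rho}\,.
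\end{equation}
Second, with $v=\omega-k\in(0,m)$, differentiation gives
\begin{gather}
\label{derivs}
W_0'=-\frac{2\pi\,\Pi}{k^3}\,,\qquad W_0''=\frac{6\pi}{k^5}\big(\omega\Pi-Mk^2v^2\big)\,,\\
\Pi=m^2(\lambda-M\omega)+2Mk^2v=m^2(\lambda-mM)+\tfrac12M(m-v)^2(2m+v)\,.
\end{gather}
Thus $m^2(\lambda-mM)\le\Pi\le m^2\lambda$. Since $2kv=m^2-v^2$ and $2\omega(2m+v)>(m+v)^2$, the function $W_0$ is decreasing and convex. Third, at the top of the barrier,
\begin{equation}
\label{slope}
-W_0'(\omega_*)=2\pi\left(\frac{Dm^2}{k_*^2}+\frac{2M(\omega_*-k_*)}{k_*}\right)=\frac{2\pi(r_*^2-r_+^2)}{D}=\frac{1-\nu}{\nu T}\,,\qquad \nu\equiv\frac{r_+^2}{r_*^2}<1\,.
\end{equation}

\section{Total Rate of Radiation}
\label{total}

We first state the results. Define $Y$, for each mode, by
\begin{equation}
\label{Y}
\frac1n=e^{x}+Y\,e^{W_0}\,.
\end{equation}
For fermions we will show that $Y\ge1$. Hence, for any $0<Q<M$, any $q$ and $m$, and every mode with $\omega>m$,
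\begin{equation}
\label{bound}
\boxed{\;n\le\frac{1}{e^{(\omega-q\Phi)/T}+e^{W_0(\omega)}}\qquad\text{fermions}\,.\;}
\end{equation}
The classical tunnelling action therefore bounds the exact emission, even where no semiclassical approximation applies.

The remaining results concern large black holes. Fix $0<\epsilon<1$ and suppose that
\begin{equation}
\label{regime}
C_0\le mM\le(1-\epsilon)\,qQ\,,\qquad qQ\,\frac{D}{M}\ge C_0\,,
\end{equation}
where $C_0$ is a sufficiently large constant depending only on $\epsilon$. The first inequality is the condition $mM\gg1$ of \cite{johnson}. The last excludes only a thin strip next to extremality, $1-Q/M\lesssim\lambda^{-2}$. Let
\begin{equation}
\delta=\frac{(\ln\lambda)^5}{\lambda}\,,\qquad \omega_1=\omega_*+T(\ln\lambda)^2\,.
\end{equation}
The constants implied by $O$, $\lesssim$ and $\asymp$, and those written $c$ or $C$, depend only on $\epsilon$. For both spins and all $m<\omega\le\omega_1$, the spectrum summed over angular momenta is
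\begin{equation}
\label{spectrum}
\boxed{\;\frac{\dd\Gamma}{\dd\omega}=\frac{g\,Q\sqrt{q^2-m^2}}{2\pi^2}\;e^{-x}\,\ln\!\big(1+e^{x-W_0}\big)\,\big[1+O(\delta)\big]\,.\;}
\end{equation}
Energies above $\omega_1$ contribute a fraction smaller than any power of $1/\lambda$. Integrating Eq.~\eqref{spectrum} over all $\omega>m$ therefore gives $\Gamma$ and $-\dd M/\dd t$ with relative error $O(\delta)$.

When the field at the horizon is below the critical value, so that $S\ge1$, the integral can also be done:
\begin{equation}
\label{rate}
\boxed{\;\Gamma=\frac{g\,Q\sqrt{q^2-m^2}\;T}{2\pi\,\sin\!\big(\pi r_+^2/r_*^2\big)}\;\exp\!\left[-\frac{2\pi r_+^2}{Q}\Big(q-\sqrt{q^2-m^2}\Big)\right]\Big[1+O\big(S^{-1}+\delta\big)\Big]\,.\;}
\end{equation}
The energy loss is
\begin{equation}
\label{power}
-\frac{\dd M}{\dd t}=\Gamma\left[\omega_*+T\big(1+\pi\nu\cot\pi\nu\big)+\frac{T}{1-\nu}\,O\big(S^{-1}+\delta\big)\right].
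\end{equation}
Quanta of charge $-q$, for which $x>S+4\pi\lambda$ at all energies, are not counted here.

Eqs.~\eqref{spectrum}--\eqref{power} are derived in Section \ref{tunnelling}. In the rest of this section we prove Eq.~\eqref{bound}, together with the exact relation
\begin{equation}
\label{identity}
\frac1n=e^x+e^{2\pi\theta_+}\frac{J_0}{J_+}\,.
\end{equation}
Here $J_+$ is the flux of the solution that is purely outgoing at infinity. The quantity $J_0$ is the flux of the same solution on $r_-<r<r_+$, reached by continuation through the upper half of the $r$ plane. Continuation around the horizon goes back to Damour and Ruffini \cite{damour}, and has been applied to greybody factors in \cite{neitzke,castro}.

\subsection{Bosons}

The radial equation is
\begin{equation}
\label{kg}
\Delta\frac{\dd}{\dd r}\left(\Delta\frac{\dd\phi}{\dd r}\right)+\Big[K^2-\Delta\big(m^2r^2+\ell(\ell+1)\big)\Big]\phi=0\,.
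\end{equation}
The outgoing solution behaves as $\phi\sim r^{-1+i\eta}e^{ikr}$, and this form holds uniformly for $0\le\arg r\le\pi$ (see \cite{olver}, chapter 7). The flux $J=|\Delta|\,\Im(\phi^*\,\dd\phi/\dd r)$ is constant on any real interval free of horizons, and $J_+=k$. Near the outer horizon,
\begin{equation}
\phi\simeq A\,(r-r_+)^{i\theta_+}+B\,(r-r_+)^{-i\theta_+}\,.
\end{equation}
The second term is the ingoing wave for either sign of $\theta_+$ \cite{johnson}. The reflection coefficient is the same from both sides of a barrier, so $R=|B/A|^2$. Passing above $r_+$ multiplies the two terms by $e^{-\pi\theta_+}$ and $e^{\pi\theta_+}$, so
\begin{equation}
J_+=2D\theta_+\big(|A|^2-|B|^2\big)\,,\qquad J_0=2D\theta_+\big(e^{2\pi\theta_+}|B|^2-e^{-2\pi\theta_+}|A|^2\big)\,.
\end{equation}
It follows that
\begin{equation}
\frac1n-e^x=\frac{(e^x-1)|A|^2}{|A|^2-|B|^2}-e^x=\frac{e^x|B|^2-|A|^2}{|A|^2-|B|^2}=e^{2\pi\theta_+}\frac{J_0}{J_+}\,,
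\end{equation}
which is Eq.~\eqref{identity}. The case $\theta_+=0$ follows by continuity.

\subsection{Fermions}
\label{fermions}

The separated Dirac equation is \cite{chandra,pagedirac}
\begin{equation}
\label{dirac}
\frac{\dd F}{\dd r}=\frac{iK}{\Delta}F+\frac{\kappa-imr}{\sqrt\Delta}\,G\,,\qquad
\frac{\dd G}{\dd r}=-\frac{iK}{\Delta}G+\frac{\kappa+imr}{\sqrt\Delta}\,F\,,
\end{equation}
where we take $\sqrt\Delta\sim r$ in the upper half plane. On the real axis, $|F|^2-|G|^2$ is conserved where $\sqrt\Delta$ is real, and $|F|^2+|G|^2$ is conserved where it is imaginary. We write $J_+$ and $J_-$ for the former on $r>r_+$ and $r<r_-$, and $J_0$ for the latter. The system is regular at $r=0$, so $J_-$ is constant on all of $(-\infty,r_-)$.

The outgoing solution is
\begin{equation}
(F,G)\sim\big(\sqrt{\omega+k},\sqrt{\omega-k}\big)\,r^{i\eta}e^{ikr}\,,\qquad 0\le\arg r\le\pi\,.
\end{equation}
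Evaluating it at $r\to\pm\infty$ gives
\begin{equation}
\label{Jpm}
J_+=2k\,,\qquad J_-=e^{-2\pi\eta}J_+>0\,.
\end{equation}
Near $r_+$ we have $F\simeq A(r-r_+)^{i\theta_+}$ and $G\simeq B(r-r_+)^{-i\theta_+}$, with $R=|B/A|^2$. Then $J_+=|A|^2-|B|^2$ and $J_0=e^{-2\pi\theta_+}|A|^2+e^{2\pi\theta_+}|B|^2$, so
\begin{equation}
\frac1n-e^x=\frac{|A|^2+e^x|B|^2}{|A|^2-|B|^2}=e^{2\pi\theta_+}\frac{J_0}{J_+}\,.
\end{equation}
This is again Eq.~\eqref{identity}.

We now compute $J_0$ at the inner horizon instead. Just to the left of it, $F\simeq\tilde A(r_--r)^{-i\theta_-}$ and $G\simeq\tilde B(r_--r)^{i\theta_-}$. Passing above $r_-$ from left to right lowers $\arg(r_--r)$ by $\pi$, so
\begin{equation}
J_-=|\tilde A|^2-|\tilde B|^2\,,\qquad J_0=e^{-2\pi\theta_-}|\tilde A|^2+e^{2\pi\theta_-}|\tilde B|^2\,.
\end{equation}
Together with Eqs.~\eqref{W0} and \eqref{Jpm}, this gives
\begin{equation}
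Y=e^{2\pi\theta_-}\frac{J_0}{J_-}=\frac{|\tilde A|^2+e^{4\pi\theta_-}|\tilde B|^2}{|\tilde A|^2-|\tilde B|^2}\ge1\,,
\end{equation}
and Eq.~\eqref{bound} is proved.

\section{Tunnelling in the Complex Plane}
\label{tunnelling}

By Eq.~\eqref{identity}, we need only carry the outgoing solution from $i\infty$ to one point between the horizons. As in the complex WKB treatment of reflection above a barrier \cite{pokrovskii}, we are free to choose the path. We assume Eq.~\eqref{regime}, and set $M=1$ in Sections \ref{path}--\ref{sums} and in the appendices.

\subsection{A path around the barrier}
\label{path}

We take the vertical line midway between the horizons,
\begin{equation}
r=1+iy\,,\qquad y=D\sinh s\,,\qquad w=D\cosh s\,,\qquad s\ge0\,.
\end{equation}
On this line $\sqrt\Delta=iw$ and $\dd r=iw\,\dd s$. A prime on a function of $s$ denotes $\dd/\dd s$. Define
\begin{equation}
\Lambda_0^2=\frac{r^2p(r)}{w^2}\,,\qquad \Lambda^2=\Lambda_0^2+L^2\,,
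\end{equation}
taking the roots with positive real part. Both are real at $s=0$, and both grow like $ky$.

Both field equations take the form
\begin{equation}
\label{ode}
u''=(\Lambda^2+U)\,u\,.
\end{equation}
For bosons, $u=w^{1/2}\phi$ and $U=D^2/4w^2$. For fermions, the combinations $\psi_\pm=F\pm G$ obey
\begin{equation}
\label{psi}
\psi_+'=\kappa\psi_++b\,\psi_-\,,\qquad \psi_-'=-\kappa\psi_-+\frac{\Lambda_0^2}{b}\,\psi_+\,,\qquad b=\frac rw\,(\omega r-\lambda+imw)\,.
\end{equation}
Eliminating $\psi_-$ gives Eq.~\eqref{ode} with
\begin{equation}
u=b^{-1/2}\psi_+\,,\qquad U=-\kappa\beta+\tfrac14\beta^2-\tfrac12\beta'\,,\qquad \beta=b'/b\,.
\end{equation}

The asymptotic forms of Section \ref{total} imply, for both spins, that
\begin{equation}
\label{norm}
|\Lambda|\,|u|^2e^{2ky}\to e^{-\pi\eta}J_+\qquad\text{as }y\to\infty\,.
\end{equation}
We write the logarithmic derivative of $u$ as its WKB value plus a remainder $\zeta$:
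\begin{equation}
\label{Xi}
\Xi\equiv-\frac{u'}{u}=\Lambda+\frac{\Lambda'}{2\Lambda}+\zeta\,.
\end{equation}
At $s=0$ we have $J_0=-\Re(u^*u')$ for bosons. For fermions we have $J_0=\frac12(|\psi_+|^2+|\psi_-|^2)$ and $|b|=\Lambda_0$. In either case $J_0=Z\Lambda|u|^2$, where, with everything evaluated at $s=0$,
\begin{align}
\label{Zb}
Z&=\frac{\Re\Xi}{\Lambda}&&\text{bosons}\,,\\
\label{Zf}
Z&=\frac{\Lambda_0^2+|\Xi+\kappa-\beta/2|^2}{2\Lambda_0\Lambda}&&\text{fermions}\,.
\end{align}
Integrating Eq.~\eqref{Xi} and using Eqs.~\eqref{identity} and \eqref{norm}, we find
\begin{gather}
\label{lnY}
\ln Y=W-W_0+2\,\Re\!\int_0^\infty\zeta\,\dd s+\ln Z\,,\\
\label{W}
W=2\pi\theta_+-\pi\eta+2\int_0^\infty(\Re\Lambda-kw)\,\dd s\,.
\end{gather}
No approximation has been made so far.

\subsection{The tunnelling integral}

Let $m<\omega\le\omega_1$. We show in Appendix \ref{estimates} that $p$ then has no zeros in $\Re r\le1$. The function $\sqrt p=-w\Lambda_0/r$ therefore extends from our line to that half plane, and it is negative on the real axis there. Along the line,
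\begin{equation}
\Re(\Lambda_0)\,\dd s=\Im\frac{r\sqrt p}{\Delta}\,\dd r\,,\qquad \Re(\Lambda_0^{-1})\,\dd s=-\Im\frac{\dd r}{r\sqrt p}\,.
\end{equation}
We deform the line into the real axis, running leftwards from $r=1$ and passing above any pole, followed by a large quarter circle. The real segments contribute nothing to the imaginary parts.

The function $r\sqrt p/\Delta$ has residue $-\theta_-$ at $r_-$ and equals $k+\eta/r+\cdots$ at infinity. The function $1/(r\sqrt p)$ has residue $-1/\rho$ at the origin and decays as $r^{-2}$. Hence
\begin{equation}
\label{residues}
\int_0^\infty(\Re\Lambda_0-kw)\,\dd s=-\pi\theta_--\frac{\pi\eta}{2}\,,\qquad \Re\!\int_0^\infty\frac{\dd s}{\Lambda_0}=\frac\pi\rho\,.
\end{equation}
The first equation says that $W=W_0$ at $L=0$. The second says that $\partial W/\partial L^2=\pi/\rho$ there, independently of the energy.

The other terms in Eq.~\eqref{lnY} are bounded in Appendix \ref{estimates}. With $L_1=C_1\sqrt\lambda\,\ln\lambda$, for a constant $C_1\ge1$ to be fixed below, the outcome is
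\begin{align}
\label{small}
\ln Y&=\frac{\pi L^2}{\rho}+\kappa\chi+O(\delta)&&L\le L_1\,,\\
\label{large}
\ln Y&\ge\frac{cL^2}{\lambda+L}&&L>L_1\,.
\end{align}
Here $c$ does not depend on $C_1$. The term $\kappa\chi$ is absent for bosons. For fermions, $\chi=O(\ln\lambda/\lambda)$ and is even in $\kappa$. To leading order, then,
\begin{equation}
\label{mode}
n\simeq n_0(L)\equiv\frac{1}{e^{x}+e^{W_0+\pi L^2/\rho}}\,.
\end{equation}
For bosons near extremality this is the formula of Rakic \cite{rakic}. We see that it holds at general $Q/M$ and for either spin, and that it is uniform across both $\omega=q\Phi$ and $\omega=\omega_*$.

\subsection{Summing over modes}
\label{sums}

Put $z=(\omega-\omega_*)/T$, so that $x=S+z$. By Eq.~\eqref{slope}, the tangent to $W_0$ at $\omega_*$ is
\begin{equation}
W_1=S-(\nu^{-1}-1)z\,,\qquad\text{so that}\qquad x-W_1=z/\nu\,.
\end{equation}
Convexity gives $W_0\ge W_1$. Eqs.~\eqref{star} and \eqref{regime} give $k_*\asymp\rho\asymp\lambda$, and hence $\nu\gtrsim1$. It follows that $x-W_0\lesssim(\ln\lambda)^2$ for $\omega\le\omega_1$.

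We begin with the angular momenta. The leading term is elementary:
\begin{equation}
\label{Lint}
\int_0^\infty2L\,n_0\,\dd L=\frac\rho\pi\,e^{-x}\ln\big(1+e^{x-W_0}\big)\gtrsim\lambda\,e^{-W_0-C(\ln\lambda)^2}\,.
\end{equation}
There are three corrections to it.
\begin{itemize}
\item By Eq.~\eqref{large}, modes with $L>L_1$ contribute $O(\lambda\,e^{-W_0-cC_1^2(\ln\lambda)^2})$, whether we use $n$ or $n_0$. We fix $C_1$ so large that, relative to Eq.~\eqref{Lint}, this is smaller than any power of $1/\lambda$.
\item For $L\le L_1$ we use Eq.~\eqref{small}. The first two derivatives of $n$ with respect to $\ln Y$ are bounded by $n$. The term linear in $\kappa\chi$ cancels between the two signs of $\kappa$, and $(\kappa\chi)^2\lesssim\delta$. The relative error is thus $O(\delta)$.
\item Replacing the sum by an integral is the midpoint rule for bosons and the trapezium rule for fermions. The error is bounded by the integral of $|\partial_L^2(2Ln_0)|\lesssim\lambda^{-1}(1+L^2/\lambda)\,2Ln_0$, so the relative error is again $O(\delta)$.
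\end{itemize}
This proves Eq.~\eqref{spectrum}. Energies above $\omega_1$ are shown to be negligible in Appendix \ref{high}.

We turn to the energy integral, with $S\ge1$. Let $I_j=e^{-x}\ln(1+e^{x-W_j})$ for $j=0,1$, and set $I_0=0$ for $\omega\le m$. An integration by parts reduces the integral of $I_1$ to Euler's beta integral:
\begin{equation}
\label{euler}
\int_{-\infty}^\infty e^{-\tau z}\ln\big(1+e^{z/\nu}\big)\,\dd z=\frac{\pi}{\tau\sin\pi\tau\nu}\,,\qquad 0<\tau\nu<1\,.
\end{equation}
At $\tau=1$ this gives $\int I_1\,\dd\omega=\pi Te^{-S}/\sin\pi\nu$, which is the leading term of Eq.~\eqref{rate}. Derivatives in $\tau$ give the moments of $z$ with weight $I_1$. In particular $\langle z\rangle=1+\pi\nu\cot\pi\nu$, and $\langle|z|^j\rangle\lesssim(1-\nu)^{-j}$ for $j\le4$.

It remains to compare $I_0$ with $I_1$. We claim that, for all $z$,
\begin{equation}
\label{sandwich}
I_1\left(1-\frac{C(1-\nu)^2z^2}{S}\right)\le I_0\le I_1\,.
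\end{equation}
The upper bound follows from $W_0\ge W_1$. For the lower bound, Section \ref{barrier} gives
\begin{equation}
S\asymp\frac{m^2}{\lambda}\,,\qquad \frac{1-\nu}{T}\asymp\frac{m^2}{\lambda^2}\,,\qquad \omega_*-m\asymp\lambda\,.
\end{equation}
For $\omega\ge(\omega_*+m)/2$ we have $k\asymp\omega\gtrsim\lambda$. Eq.~\eqref{derivs} then gives $W_0''\lesssim m^2/\lambda^3$, and so $W_0-W_1\lesssim(1-\nu)^2z^2/S$. The bound follows because concavity of the logarithm gives $I_0\ge I_1e^{-(W_0-W_1)}$. For smaller $\omega$ we have $(1-\nu)^2z^2/S\gtrsim S\ge1$, so the left-hand side of Eq.~\eqref{sandwich} is negative once $C$ is large enough.

Integrating $I_1-I_0$ against $1$ and $|z|$, and using Eq.~\eqref{sandwich} with the moment bounds, we obtain Eqs.~\eqref{rate} and \eqref{power}. The errors are uniform as $\nu\to1$.

\subsection{Limits and interpretation}

We now restore $M$. For $D\ll M$ we have $1-\nu\simeq2D(\lambda-\rho)/M\rho$. The zero of the sine cancels that of the temperature, and Eq.~\eqref{rate} tends to
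\begin{equation}
\Gamma=\frac{g\,(q^2-m^2)}{8\pi^3\big(q-\sqrt{q^2-m^2}\big)}\,e^{-2\pi Q\left(q-\sqrt{q^2-m^2}\right)}\,.
\end{equation}
For $g=1$ this is the zero-temperature rate of \cite{rakic}.

For a light particle, $mM\ll qQ$, we have $1-\nu\simeq Dm^2r_+/\lambda^2$, and
\begin{equation}
\label{lcfa}
\Gamma\simeq\frac{g\,q^3Q^3}{4\pi^3m^2r_+^3}\,e^{-S}\,,\qquad S\simeq\frac{\pi m^2r_+^2}{qQ}\,.
\end{equation}
This is the rate obtained by integrating Schwinger's formula \cite{hiscock,brown}. Its prefactor is therefore correct for non-extremal black holes, which is the point left open in \cite{khriplovich}.

Both known limits thus sit at $\nu\to1$. For an example away from this point, take $Q/M\to0$ with $\lambda$ and $\mu=mM/qQ$ fixed. Then $\nu=(1-\mu^2)^2$ and
\begin{equation}
\Gamma\simeq\frac{g\,qQ}{16\pi^2M\,\sin\!\big(\pi(1-\mu^2)^2\big)}\,e^{-4\pi m^2M^2/qQ}\,.
\end{equation}
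This differs from Eq.~\eqref{lcfa} by the factor $2\pi\mu^2/\sin\pi\nu$, which equals $\pi\sqrt2$ at $\mu^2=1/2$. The exponent keeps Schwinger's form even for $\mu>1/2$, where $m>q\Phi$ and no superradiant modes exist.

More generally, the superradiant modes lie at $z<-S$. By Eq.~\eqref{sandwich}, at large $S$ they carry a fraction $O(e^{-(1-\nu)S/\nu})$ of the particles. When $(1-\nu)S\gg1$, a calculation confined to these modes misses the rate by an exponentially large factor.

The sine has a simple meaning. A particle at rest at $r_*$ sits at the maximum of $V=qQ/r+m\sqrt f$, and small displacements grow at the rate
\begin{equation}
\Omega=\left(-\frac{f^{3/2}}{m}\frac{\dd^2V}{\dd r^2}\right)^{1/2}=\frac{D}{r_*^2}=2\pi T\nu\,.
\end{equation}
The factor $1/\sin(\Omega/2T)$ is the one in Affleck's rate for thermal escape over a barrier \cite{affleck}, which applies above the crossover temperature $\Omega/2\pi$. Since $r_*>r_+$, the Hawking temperature always exceeds this value, and it approaches it in the two known limits. Related thermal descriptions of pair creation have been given in flat space \cite{gould}, in Rindler space \cite{rindler} and near the Nariai limit \cite{nariai}.

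\section{Discussion}

We have reduced the sum over modes for a large charged black hole to the elementary spectrum of Eq.~\eqref{spectrum} and, below the critical field, to the closed formulae of Eqs.~\eqref{rate} and \eqref{power}. Spin enters at this accuracy only through the factor $g$. We have also shown that the radial tunnelling action gives the exact bound of Eq.~\eqref{bound} for fermions.

Our estimates have limits. They do not cover $qQ\le mM$, where the radial barrier disappears, and they are not uniform as that boundary is approached. They also omit the strip $D\lesssim M/qQ$, although the formula continues smoothly across it to the result of \cite{rakic}. We have not computed $C_0$ or the implied constants, and the power of the logarithm in $\delta$ is unlikely to be optimal. Backreaction and quantum fluctuations of the metric, which are studied near extremality in \cite{brown}, are ignored.

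The argument of Section \ref{fermions} carries over to a Kerr-Newman black hole. The radial system keeps the form of Eq.~\eqref{dirac} with real $\kappa$, and $K$ and $\Delta$ change only by constants \cite{pagedirac}. These constants affect neither $\theta_+-\theta_-$ nor $\eta$. Eq.~\eqref{bound} therefore holds with the same $W_0$, once $x$ includes the angular velocity of the horizon. The sum over modes is harder in that case, and we leave it open.

\appendix

\section{The WKB Remainder}
\label{remainder}

We use a Riccati form of the standard Liouville-Green error estimate (compare \cite{olver}, chapter 6). Consider Eq.~\eqref{ode}, with $|\Lambda|\to\infty$ and $1/|\Lambda|$ integrable, and put
\begin{equation}
h=U-\Lambda^{1/2}\big(\Lambda^{-1/2}\big)''\,,\qquad H=\sup|h|\,,\qquad a=\inf\Re\Lambda\,.
\end{equation}
Suppose that $a>0$ and
\begin{equation}
\label{hyp}
|\Lambda'/\Lambda|\le a\,,\qquad H\le a^2/8\,.
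\end{equation}
Substituting Eq.~\eqref{Xi} into $\Xi'=\Xi^2-\Lambda^2-U$ gives
\begin{equation}
\label{riccati}
\zeta'=(2\Lambda+\Lambda'/\Lambda)\,\zeta+\zeta^2-h\,,
\end{equation}
which is solved by any bounded solution of
\begin{equation}
\zeta(s)=\int_s^\infty\exp\left(-\int_s^t\big(2\Lambda+\Lambda'/\Lambda\big)\right)\big(h(t)-\zeta(t)^2\big)\,\dd t\,.
\end{equation}
The exponential is at most $e^{-a(t-s)}$ in modulus. On the ball $\sup|\zeta|\le2H/a$ we have $|\zeta|^2\le H/2$. The right-hand side therefore maps this ball into itself, with Lipschitz constant $4H/a^2\le1/2$, and so has a fixed point. The corresponding $u$ decays, so it is the outgoing solution up to normalisation.

Eq.~\eqref{riccati} can be written as $(\zeta/\Lambda)'=2\zeta+(\zeta^2-h)/\Lambda$. We conclude that
\begin{equation}
\label{zeta}
|\zeta|\le\frac{2H}{a}\le\frac a4\,,\qquad 2\int_0^\infty\zeta\,\dd s=-\frac{\zeta(0)}{\Lambda(0)}+\int_0^\infty\frac{h-\zeta^2}{\Lambda}\,\dd s\,.
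\end{equation}
Eq.~\eqref{Zb} then gives $Z\ge1/4$, and Eq.~\eqref{Zf} gives $Z\ge\Lambda_0(0)/2\Lambda(0)$. For both spins, therefore,
\begin{equation}
\label{crude}
\ln Y\ge W-W_0-2H\int_0^\infty\frac{\dd s}{|\Lambda|}-\ln\frac{\Lambda(0)}{\Lambda_0(0)}-2\,.
\end{equation}

\section{Estimates Along the Path}
\label{estimates}

Throughout, $M=1$ and Eq.~\eqref{regime} holds, so that $\lambda$ is large and $D\ge1/\lambda$. We put
\begin{equation}
\gamma=\min(D,m/\lambda)^{1/2}\,,\qquad\text{so that}\qquad \gamma^2\lambda\ge C_0\,.
\end{equation}
In the first three subsections, $m<\omega\le\omega_1$.

\subsection{The size and phase of $\Lambda_0$}

Let $\xi=\lambda-\omega$. Since $\lambda-\omega_*=Dk_*$ and $T\le D$, we have $\xi\gtrsim D\lambda$. Now
\begin{equation}
p(1+t)=k^2t^2-2\omega\xi\,t+\xi^2+m^2D^2\,,
\end{equation}
so both zeros of $p$ have $\Re r>1$. On the path, $t=iy$. The constant term is $\asymp\xi^2$, and where $k^2y^2$ is comparable to it the imaginary part has modulus $\gtrsim\xi^2$. Using also $\omega D\lesssim\xi$, we obtain
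\begin{equation}
\label{sizes}
|p|\asymp\xi^2+\omega\xi w+k^2w^2\,,\qquad |\omega r-\lambda+imw|\asymp\xi+\omega w\,.
\end{equation}
Since $y'=w$ and $w'=y$, the first two derivatives of each of $p$, $r$, $w$ and $\omega r-\lambda+imw$ are bounded by a constant times its modulus. Hence
\begin{equation}
\label{logder}
|(\Lambda_0^2)'|+|(\Lambda_0^2)''|\lesssim|\Lambda_0|^2\,,\qquad |\beta|+|\beta'|\lesssim1\,.
\end{equation}

Next, $|r|\ge\max(1,w)$, $\xi+k\ge\lambda-m\ge\epsilon\lambda$, and $\omega\xi+k^2=\omega\lambda-m^2\ge\epsilon\lambda$. Eq.~\eqref{sizes} then gives
\begin{equation}
\label{growth}
|\Lambda_0|^2\gtrsim\lambda^2+\lambda y\,,\qquad \int_0^\infty\frac{\dd s}{|\Lambda_0|+L}\lesssim\frac{\ln(\lambda+L)}{\lambda+L}\,.
\end{equation}
For the second bound, write $\dd s=\dd y/w$ and split the range at $y=(\lambda+L)^2/\lambda$.

Finally, write $\arg p=-2\vartheta$ with $0\le\vartheta<\pi/2$, so that $\arg\Lambda_0=\arctan y-\vartheta$. We have
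\begin{equation}
-\frac{Cy}{\gamma^2}\le\cot2\vartheta=\frac{\xi^2+m^2D^2-k^2y^2}{2\omega\xi y}\le\frac{C}{\gamma^2y}\,.
\end{equation}
It follows that
\begin{equation}
\label{phase}
\begin{aligned}
\tfrac\pi2-\arg\Lambda_0&\ge\arctan(1/y)+\tfrac12\arctan(c\gamma^2y)\gtrsim\gamma\,,\\
\tfrac\pi2+\arg\Lambda_0&\ge\arctan y+\tfrac12\arctan(c\gamma^2/y)\gtrsim\gamma\,.
\end{aligned}
\end{equation}
Since $\Re\Lambda\ge\Re\Lambda_0$, and $\Re\Lambda\gtrsim L$ once $L\ge2|\Lambda_0|$, we find for every $L$ that
\begin{equation}
\label{Lambda}
a\gtrsim\gamma(\lambda+L)\,,\qquad |\Lambda|^2\gtrsim\gamma\big(|\Lambda_0|^2+L^2\big)\,.
\end{equation}
By Eq.~\eqref{logder}, $|\Lambda'/\Lambda|\lesssim\gamma^{-1}$ and $H\lesssim L+\gamma^{-2}$. Because $\gamma^2\lambda\ge C_0$, the hypotheses \eqref{hyp} hold for all $L$ when $C_0$ is large.

\subsection{Small angular momenta}

Choose $c_2$ so that $L\le c_2\lambda$ implies $L^2\le|\Lambda_0|^2/2$ along the path. For such $L$ we have $|\Lambda|\asymp|\Lambda_0|$, and so $h=-\kappa\beta+O(1)$, where the first term is absent for bosons.

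Let $L\le L_1$. Expanding $\Lambda=\Lambda_0+L^2/2\Lambda_0+O(L^4/|\Lambda_0|^3)$ and using Eqs.~\eqref{residues} and \eqref{growth}, we get
\begin{equation}
W-W_0=\frac{\pi L^2}{\rho}+O\!\left(\frac{L^4\ln\lambda}{\lambda^3}\right)=\frac{\pi L^2}{\rho}+O(\delta)\,.
\end{equation}
Since $H\lesssim L$ and $a\gtrsim\sqrt\lambda$, we have $|\zeta|\lesssim\ln\lambda$. Eqs.~\eqref{zeta}, \eqref{Zb} and \eqref{Zf} then give
\begin{equation}
2\int_0^\infty\zeta\,\dd s=-\kappa\int_0^\infty\frac{\beta}{\Lambda}\,\dd s+O(\delta)\,,\qquad \ln Z=\operatorname{artanh}\frac{\kappa}{\Lambda(0)}+O(\delta)\,,
\end{equation}
again without the terms in $\kappa$ for bosons. These terms are odd in $\kappa$ and of size $O(L\ln\lambda/\lambda)$. Substituting into Eq.~\eqref{lnY} proves Eq.~\eqref{small}.

\subsection{Large angular momenta}

We have $\partial W/\partial L^2=\int\Re(1/\Lambda)\,\dd s$, and the integrand is positive. On the segment $1\le y\le2$, whose length in $s$ is at least $1/\sqrt5$, we have $|\Lambda_0|\lesssim\lambda$ and $|\arg\Lambda|\le|\arg\Lambda_0|\le\arctan2$. Keeping only this segment gives
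\begin{equation}
\label{gain}
W-W_0\gtrsim\frac{L^2}{\lambda+L}\,.
\end{equation}
For $L\le c_2\lambda$, the terms subtracted in Eq.~\eqref{crude} are $O(\ln\lambda)$. For $L>c_2\lambda$ we still have $H\lesssim L$, and Eqs.~\eqref{growth} and \eqref{Lambda} show that they are $O(\gamma^{-1/2}\ln L)=O(\lambda^{1/4}\ln L)$. In both cases they are small compared with Eq.~\eqref{gain} when $L\ge\sqrt\lambda\ln\lambda$. This proves Eq.~\eqref{large}.

\subsection{High energies}
\label{high}

Let $\omega>\omega_1$. Then $k\asymp\omega\gtrsim\lambda\ge1/D$ and $x\ge S+(\ln\lambda)^2$. For $L\le\omega^4$ we use only $R\ge0$, which gives $n\le2e^{-x}$. These modes contribute $O(\lambda^8Te^{-S-(\ln\lambda)^2})$ to $\Gamma$.

For $L>\omega^4$ we use Appendix \ref{remainder} again. The quartic $r^2p$ has real coefficients of size $O(\omega^2)$. Hence $\Re\Lambda_0^2=k^2w^2+O(\omega^4)$, while $\Lambda_0^2$ and its first two derivatives are $O(\omega^2w^2+\omega^4)$. Therefore
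\begin{equation}
\Re\Lambda\ge\sqrt{\Re\Lambda^2}\ge\sqrt{k^2w^2+L^2/2}\,,\qquad |\Lambda'/\Lambda|+|\Lambda''/\Lambda|\lesssim1\,.
\end{equation}
Also $|\omega r-\lambda+imw|\ge w$, so $\beta=O(\omega)$ and $\beta'=O(\omega^2)$. Thus $H\lesssim\omega L$, and Eq.~\eqref{hyp} holds.

In Eq.~\eqref{W} we have $\theta_+>0$ and $\eta=O(\omega)$. The integrand is positive, and it is $\gtrsim L$ for $y\le1$, so $W\gtrsim L$. Since $\Lambda_0(0)\ge m\ge1$, the error terms in Eq.~\eqref{crude} are $O(\omega\ln L)$, which is small compared with $L$. Hence $n\le e^{-cL}$, and these modes contribute $O(e^{-c\lambda^4})$ to $\Gamma$.

The interval $\omega_*<\omega<\omega_*+T$ alone gives $\Gamma\gtrsim\lambda Te^{-S}$, where $\lambda T\gtrsim1$ and $S\lesssim\lambda$. Relative to this, both contributions above are smaller than any power of $1/\lambda$, and they remain so with an extra factor of $\omega$ or $z$. The same is true of the part of the integral of Eq.~\eqref{spectrum} above $\omega_1$, because $W_0>0$ implies $I_0\le(1+x)e^{-x}$.

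\end{document}
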